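\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newcommand{\cH}{\mathcal H}\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\Irr}{\textbf{(Irr)}}
\newcommand{\Det}{\textbf{(Det)}}
\newcommand{\Cont}{\textbf{(Cont)}}

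\title{Asymptotic stability of quantum trajectories with stored probes
and the approximate Markov property of finitely correlated states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a system interacting with a stream of probes, when part of each
probe is stored as a quantum system and the rest is lost. Imperfect
measurements are the case where the stored part is classical. Every
finite-dimensional model obeys a dichotomy: either the initial state is
forgotten with error $O(\log n/n)$, or at least one bit of conditional
information about it persists forever. The first case is characterized by a
detectability condition and, for irreducible channels, by uniqueness of the
invariant state. The proof shows that the conditional mutual information of
every finitely correlated state across $n$ sites is $O(\log^2n/n)$. The decay
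is exponential for generic models whose stored and lost parts have different
dimensions. It is not exponential in general: we solve a qubit model with
decay of exact order $n^{-2}$, which contradicts a conjecture of Chen, Kato
and Brand\~ao.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum trajectory expresses what is known about a system that interacts,
one after another, with a stream of independent probes. Usually each probe is
measured as it leaves, and the conditional state of the system is a Markov
chain. With inefficient detectors or an unmonitored environment, some of the
outgoing information is lost, and the measurement is called \emph{imperfect}.
A basic problem is \emph{asymptotic stability}: can an observer who does not
know the initial state recover the current one from the probes, and how fast?

Measuring each probe on arrival is only one way of using it. The accessible
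part of the probes can also be stored, or fed to another quantum device, as in
coherent observers and absorbers \cite{MJ12,GG23}. This gives the general form
of a repeated interaction with losses, and it is the setting of this paper.
The stationary state of the stored probes is a finitely correlated state
\cite{FNW92}, also called a matrix product density operator. There is no longer
a record to condition on, so the usual tools, martingales and products of
random matrices, are not available.

For measured probes much is known. Perfect measurements are stable under the
purification condition of \cite{MK06}, with an exponential rate
\cite{BFPP19,BAGG26}. For imperfect measurements, the fidelity between the
true and estimated trajectories is a submartingale \cite{Rou11}. Amini,
Benoist, Bompais and Pellegrini \cite{ABBP25} proved that, for an irreducible
channel, it tends to one if and only if a contractivity condition holds. They
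deduced uniqueness of the invariant measure and left the rate open.
Observability and detectability were introduced into this subject by van
Handel \cite{vH09a,vH09b}.

For stored probes, the corresponding question has been studied in the theory of
tensor networks, as the decay of conditional mutual information. This decay
governs approximation by local Gibbs states \cite{KB19} and defines the Markov
length of a mixed state \cite{SH25}. It is exponential for purely generated
states \cite{SK22}, for strictly positive channels and for a class of
bistochastic channels \cite{CKB20}. Chen, Kato and Brand\~ao \cite{CKB20}
conjectured that exponential decay is generic. They also conjectured a data
processing inequality that would give it for every channel with trivial
correctable algebra. To our knowledge, no rate was known for an arbitrary
finitely correlated state.

We prove in Theorem~\ref{thm:cmi} that every finitely correlated state has
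conditional mutual information $O(\log^2n/n)$ across $n$ sites. From this we
derive, in Theorems~\ref{thm:stab} and~\ref{thm:inv}, the stability and
uniqueness theorems of \cite{ABBP25} for arbitrary stored probes, with rates.
Theorem~\ref{thm:stab} needs no irreducibility and contains a sharp zero--one
law: if the conditional information about the initial state is below $\log2$
at a single time, it tends to zero. We then ask when the rate is exponential.
Theorem~\ref{thm:generic} shows that it is generically so whenever the stored
and lost parts of a probe have different dimensions, however small.
Theorem~\ref{thm:example} gives an irreducible, stable qubit model with decay
of exact order $n^{-2}$. Thus the inequality conjectured in \cite{CKB20} is
false, and the worst-case decay is a power law. We do not determine its
exponent, which lies between $1$ and $2$.

The main new step is Lemma~\ref{lem:reverse}, a reverse data processing
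inequality whose constants do not depend on the conditioning system. It
combines the recovery theorem of Fawzi and Renner \cite{FR15} with the
continuity method of Alicki, Fannes and Winter \cite{AF04,Win16}. The idea of
telescoping information along the observations comes from classical filtering
\cite{COC99}.

Section~\ref{sec:model} sets up the model and the assumptions.
Section~\ref{sec:cmi} proves the decay of conditional mutual information.
Section~\ref{sec:stab} treats asymptotic stability and Section~\ref{sec:inv}
the invariant state. Section~\ref{sec:rates} contains the generic theorem and
the example.

\section{Stored probes: model and assumptions}\label{sec:model}

We first describe the dynamics and the two quantities that measure stability.
We then recall the entropy inequalities we need and state the assumptions.

\subsection{Dynamics with stored probes}

All Hilbert spaces are finite-dimensional. The system has Hilbert space $\cH$
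of dimension $d\ge2$, and carries the label $M$ in entropies and partial
traces. We write $\cB(\cH)$ for the operators on $\cH$, $\|\cdot\|_1$ for the
trace norm and $\|\cdot\|_\diamond$ for the diamond norm. Tensor factors on
which a map acts as the identity are omitted.

One interaction is an isometry $V:\cH\to B\otimes\cH\otimes E$. The factor $B$
is stored and $E$ is lost. Set
\[
\cN(\rho)=\tr_E(V\rho V^*),\qquad \Phi=\tr_B\circ\,\cN .
\]
Applying $\cN$ repeatedly to the system gives a channel $\cN_n$ from $M$ to
$B^nM$, where $B_i^j=B_i\cdots B_j$ and $B^n=B_1^n$. The observer holds the
output of $\cE_n=\tr_M\circ\,\cN_n$.

An instrument $\{\Phi_i\}$ corresponds to
$\cN(\rho)=\sum_i\kb ii\otimes\Phi_i(\rho)$. We then say that the probes are
\emph{measured}. In that case
\[
\cN_n(\rho_0)=\sum_w\mathbb P^{\rho_0}(w)\,\kb ww\otimes\rho_n(w),
\]
where $w$ is the record and $\rho_n$ is the quantum trajectory. A trajectory
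$\hat\rho_n$ started from a full-rank guess defines the map
$\kb ww\mapsto\kb ww\otimes\hat\rho_n(w)$, which does not involve $\rho_0$.

Accordingly, an \emph{observer} is a channel $\cR$ from $B^n$ to $B^nM$. The
error of the best observer is
\[
\varepsilon_n=\inf_{\cR}\|\cN_n-\cR\circ\cE_n\|_\diamond ,
\]
and the model is \emph{asymptotically stable} if $\varepsilon_n\to0$. The
conditional information that the system retains about its initial state is
\[
I_n=\sup_{K,\tau}\ I(K:M\,|\,B^n)_{\cN_n\tau},
\]
where $\tau$ ranges over the states of $KM$ and $K$ is any reference system.
By data processing, it suffices to take $\tau$ pure and $\dim K=d$.

Implied constants in $O(\cdot)$ depend only on the model. In particular they
do not depend on $K$ or $\tau$.

\subsection{Conditional mutual information}

Logarithms are natural and $S$ is the von Neumann entropy. Recall that
\[
I(A:C|B)=I(AB:C)-I(B:C)=S(C|B)-S(C|AB)
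\]
is non-negative and symmetric in $A$ and $C$. We use the standard properties
of entropies and of the diamond norm as found in \cite{Wat18}. Let $h$ be the
binary entropy and $g(x)=(1+x)h(\frac x{1+x})$. The function $g$ is increasing
and $g(x)\le x+x\log(1+1/x)$.

\begin{theorem}[\cite{FR15}]\label{thm:FR}
For every state $\rho_{ABC}$ there is a channel $\cL$ from $B$ to $AB$ such
that $\|\rho_{ABC}-\cL(\rho_{BC})\|_1\le2\sqrt{I(A:C|B)}$.
\end{theorem}

\begin{theorem}[\cite{AF04,Win16}]\label{thm:AFW}
If two states of $CX$ satisfy $\|\rho-\rho'\|_1\le\delta$, then
$|S(C|X)_\rho-S(C|X)_{\rho'}|\le\delta\log\dim C+g(\delta/2)$.
\end{theorem}

Since $S(C|B)_\rho\le S(C|AB)_{\cL\rho}$ for every channel $\cL$ from $B$ to
$AB$, Theorem~\ref{thm:AFW} gives a converse to Theorem~\ref{thm:FR}:
\begin{equation}\label{eq:converse}
\|\rho_{ABC}-\cL(\rho_{BC})\|_1\le\delta
\quad\Longrightarrow\quad
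I(A:C|B)\le\delta\log\dim C+g(\delta/2).
\end{equation}
Apply \eqref{eq:converse} with $A=M$ and $C=K$, and Theorem~\ref{thm:FR} to a
maximally entangled input. This yields
\begin{equation}\label{eq:compare}
I_n\le\varepsilon_n\log d+g(\varepsilon_n/2),\qquad
\varepsilon_n\le2d\sqrt{I_n}.
\end{equation}

\subsection{Irreducibility and detectability assumptions}

The first assumption is needed only for the invariant state and for the
comparison with \cite{ABBP25}.

\begin{assumption}[Irr]
The channel $\Phi$ has a unique invariant state $\rho_\inv$, and
$\rho_\inv>0$.
\end{assumption}

The \emph{unobservable subspace} is
$\cU=\bigcap_n\ker\cE_n\subset\cB(\cH)$. It is stable under adjoints and its
elements are traceless. The second assumption requires unobservable
differences between initial states to die out.

\begin{assumption}[Det]
For every $X\in\cU$, $\|\cN_n(X)\|_1\to0$ as $n\to\infty$.
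\end{assumption}

The space $\cU$ is determined by finitely many probes.

\begin{lemma}\label{lem:U}
Let $m=d^2$. Then $\cU=\ker\cE_m$ and $\cN(\cU)\subset\cB(B)\otimes\cU$.
Moreover, there are states $\sigma_1,\dots,\sigma_r$ of $M$ and Hermitian
operators $a_1,\dots,a_r$ on $B^m$ such that
$\tr(a_i\,\cE_m\sigma_j)=\delta_{ij}$ and
\[
P(X)=X-\sum_{j=1}^r\tr(a_j\,\cE_mX)\,\sigma_j
\]
is a projection onto $\cU$.
\end{lemma}

\begin{proof}
The spaces $\ker\cE_n$ decrease, and
$\ker\cE_{n+1}=\{X:\cN(X)\in\cB(B)\otimes\ker\cE_n\}$. Once two consecutive
ones coincide, all later ones do. This happens before step $d^2$, which gives
the first two claims. Choose states $\sigma_j$ whose images form a basis of
the range of $\cE_m$, and a Hermitian dual family $(a_j)$. Then $\cE_mP=0$ and
$P$ is the identity on $\cU$.
\end{proof}

Assumption \Det\ holds trivially when some $\cE_n$ is injective. It also
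covers the setting of \cite{ABBP25}. There an instrument is said to satisfy
\Cont\ if the normalized products
$\Phi_{i_n}\cdots\Phi_{i_1}/\|\Phi_{i_n}\cdots\Phi_{i_1}\|$ have a map of rank
one in their closure. The stability theorem of \cite{ABBP25} states that,
under \Irr, \Cont\ is equivalent to
\begin{equation}\label{eq:classical}
F(\rho_n,\hat\rho_n)\to1\quad\mathbb P^{\rho_0}\text{-a.s.}
\qquad\text{whenever }\ker\hat\rho_0\subset\ker\rho_0,
\end{equation}
where $F$ is the squared fidelity.

\begin{proposition}\label{prop:cont}
For measured probes, \eqref{eq:classical} implies \Det.
\end{proposition}

\begin{proof}
A Hermitian element of $\cU$ is a multiple of $\rho_0-\sigma_0$, for two states
with $\mathbb P^{\rho_0}=\mathbb P^{\sigma_0}$. With $\hat\rho_0=\id/d$,
\[
\|\cN_n(\rho_0-\sigma_0)\|_1\le
\mathbb E^{\rho_0}\|\rho_n-\hat\rho_n\|_1
+\mathbb E^{\sigma_0}\|\sigma_n-\hat\rho_n\|_1\longrightarrow0 .\qedhere
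\]
\end{proof}

\section{Decay of conditional mutual information}\label{sec:cmi}

The results of this section use neither \Irr\ nor \Det.

A translation-invariant state $\omega$ of a spin chain is \emph{finitely
correlated} \cite{FNW92} if the functionals $\omega(a\otimes\cdot)$ on the right
half-chain, with $a$ a local observable of the left half-chain, span a
finite-dimensional space. This class contains the stationary outputs of every
channel $\cN$, and all translation-invariant limits of matrix product density
operators of bounded bond dimension. No local purification is assumed.

\begin{theorem}[Approximate Markov property]\label{thm:cmi}\leavevmode
\begin{enumerate}
\item[(i)] For every $\cN$, uniformly in $k\ge1$ and in the state $\tau$ of $KM$,
\[
I(K:B_{n+1}^{n+k}\,|\,B^n)_{\cN_{n+k}\tau}=O\Big(\frac{\log^2n}n\Big).
\]
\item[(ii)] For every finitely correlated state $\omega$, uniformly over
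consecutive finite intervals $A,B,C$ with $|B|=n$,
\[
I(A:C|B)_\omega=O\Big(\frac{\log^2n}n\Big).
\]
\end{enumerate}
\end{theorem}

The proof rests on the following lemma. It says that if the possible states of
$C$ span a small space, and a part $C_0$ of $C$ separates them, then $C_0$
detects any conditional correlation with $C$.

\begin{lemma}[Reverse data processing]\label{lem:reverse}
Let $w_1,\dots,w_r$ be states of $C=C_0C_1$, with linear span $\cW$. Let
$a_1,\dots,a_r$ be Hermitian operators on $C_0$ with
$\tr(a_iw_j)=\delta_{ij}$. Set
\[
\kappa=\sum_j\|a_j\|_\infty,\qquad\vartheta(x)=x\log r+3g(x).
\]
Then, for all systems $A,B$ and every state $\rho\in\cB(AB)\otimes\cW$,
\[
I(A:C|B)_\rho\le\vartheta\Big(\kappa\sqrt{I(A:C_0|B)_\rho}\Big).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:FR} to $\rho_{ABC_0}$, and use the resulting channel
$\cL$ to define $\rho'=\cL(\rho_{BC})$. Since $\cL$ does not act on $C$, the
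state $\rho'$ also lies in $\cB(AB)\otimes\cW$. Hence
\[
\rho-\rho'=\sum_jZ_j\otimes w_j,\qquad
Z_j=\tr_{C_0}\big[a_j(\rho_{ABC_0}-\rho'_{ABC_0})\big].
\]
The operators $Z_j$ are Hermitian, their traces sum to zero, and
\[
x:=\tfrac12\sum_j\|Z_j\|_1\le\kappa\sqrt{I(A:C_0|B)_\rho}.
\]
Write $f(\xi)=I(AB:C)_\xi$. Data processing gives $f(\rho')\le I(B:C)_\rho$, so
\[
I(A:C|B)_\rho\le f(\rho)-f(\rho').
\]
If $x=0$ we are done. Otherwise, split $Z_j=Z_j^+-Z_j^-$ into positive and
negative parts and define the states
$\xi_\pm=x^{-1}\sum_jZ_j^\pm\otimes w_j$. In $\xi_\pm$, the system $C$ is
prepared from a classical label with $r$ values, so
$0\le f(\xi_\pm)\le\log r$. Moreover
\[
\bar\rho:=\frac{\rho+x\xi_-}{1+x}=\frac{\rho'+x\xi_+}{1+x}.
\]
The entropy of a mixture of two states with weights $p,1-p$ exceeds the mean of
their entropies by an amount in $[0,h(p)]$. Applying this to the three
entropies in $f$ gives
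\[
f(\rho)+xf(\xi_-)-g(x)\le(1+x)f(\bar\rho)\le f(\rho')+xf(\xi_+)+2g(x).
\]
Thus $f(\rho)-f(\rho')\le\vartheta(x)$, and $\vartheta$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmi}]
We first check that Lemma~\ref{lem:reverse} applies at every cut, with fixed
$r$ and $\kappa$, when $C$ consists of $k\ge m$ sites and $C_0$ of the first
$m$ of them.

In case (i), put $A=K$ and $w_j=\cE_k\sigma_j$, with the notation of
Lemma~\ref{lem:U}. These states span the range of $\cE_k$, because $\cE_kP=0$.

In case (ii), positive observables $a$ span all local observables. The space
of functionals $\omega(a\otimes\cdot)$ therefore has a basis of states. For
some $m$, their restrictions to the first $m$ sites are linearly independent,
and we take a Hermitian dual family $(a_j)$. By translation invariance the same
data serve at every cut.

In both cases let $u_n=I(A:B^n)$, where $B^n$ denotes the $n$ sites following
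$A$. This sequence is non-decreasing and bounded by $2\log\dim A$, so it has a
limit $u_\infty$. The quantity to be bounded is $u_{n+k}-u_n\le u_\infty-u_n$.
Set $x_j=u_\infty-u_{jm}$. Lemma~\ref{lem:reverse}, with $k\to\infty$, gives
\[
x_j\le\vartheta\big(\kappa\sqrt{x_j-x_{j+1}}\big),\qquad j\ge0 .
\]
Fix $p\ge1$ and let $L=3+\log r+3\log(1+p)$. Then
$\vartheta(x)\le L\max(x,1/p)$ for all $x\ge0$. Suppose that $x_p>L/p$. For
every $j<p$ we then have $x_j>L/p$, hence
$x_j\le L\kappa\sqrt{x_j-x_{j+1}}$ and
\[
\frac1{x_{j+1}}-\frac1{x_j}\ge\frac{x_j-x_{j+1}}{x_j^2}\ge\frac1{L^2\kappa^2}.
\]
Summing gives $x_p\le L^2\kappa^2/p$. Since $L,\kappa\ge1$, this also holds
when $x_p\le L/p$. With $p=\lfloor n/m\rfloor$ we obtain, for $n\ge m$,
\[
u_\infty-u_n\le\frac{\kappa^2\,\big(3+\log r+3\log(1+p)\big)^2}p .
\]
This bound does not depend on $A$.
\end{proof}

As a consequence, the entropy density of every finitely correlated state is
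approached at a definite speed.

\begin{corollary}
Let $S_n$ be the entropy of $n$ consecutive sites in a finitely correlated
state, and $s=\lim S_n/n$. Then
\[
0\le S_{n+1}-S_n-s=O(\log^2n/n^2).
\]
\end{corollary}

\begin{proof}
By strong subadditivity, $y_j=S_{j+1}-S_j-s$ decreases to $0$. For $|B|=n$,
\[
I(A:C|B)=\sum_{j=n}^{n+|A|-1}(y_j-y_{j+|C|}).
\]
Letting $|C|$ and then $|A|$ tend to infinity gives
$\sum_{j\ge n}y_j=O(\log^2n/n)$. Finally $ny_{2n}\le\sum_{j\ge n}y_j$.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}

Theorem~\ref{thm:cmi} controls the future probes. We now turn to the system
itself.

\begin{theorem}[Asymptotic stability]\label{thm:stab}
Let $\cN$ be arbitrary.
\begin{enumerate}
\item[(i)] If \Det\ holds, then $\varepsilon_n=O(\log n/n)$ and
$I_n=O(\log^2n/n)$.
\item[(ii)] If \Det\ fails, then $\varepsilon_n\ge1$ and $I_n\ge\log2$ for
every $n\ge1$.
\end{enumerate}
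\end{theorem}

Both constants in (ii) are attained. Take $B$ trivial and let $\Phi$ have Kraus
operators $\kb01$ and $\kb10$.

We need two lemmas. Let $\gamma_n\in[0,1]$ be the supremum of $\|\cN_nZ\|_1$
over all $K$ and all Hermitian $Z\in\cB(K)\otimes\cU$ with $\|Z\|_1\le1$.

\begin{lemma}\label{lem:gamma}
If \Det\ holds, then $\gamma_n\to0$ exponentially fast. Otherwise $\gamma_n=1$
for all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:U}, $\cN_nZ\in\cB(KB^n)\otimes\cU$, so
$\gamma_{n+k}\le\gamma_n\gamma_k$. If some $\gamma_n<1$, the sequence decays
exponentially and \Det\ holds. Conversely, fix a basis $(X_i)$ of $\cU$ and
write $Z=\sum_iZ_i\otimes X_i$. Then $\|Z_i\|_1=O(\|Z\|_1)$, so
$\gamma_n=O(\sum_i\|\cN_nX_i\|_1)$. This tends to zero under \Det.
\end{proof}

We shall twice use the following pigeonhole observation. Let $m$ be fixed and
let $(y_n)$ be non-decreasing with $y_\infty-y_n=O(\log^2n/n)$. Then, for $N$
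large,
\begin{equation}\label{eq:pigeon}
y_{n+m}-y_n=O(\log^2N/N^2)\quad\text{for some }n\in[N/4,N/2].
\end{equation}

\begin{lemma}[Recovery of the reference]\label{lem:left}
Assume \Det. There are numbers $\lambda_N=O(\log N/N)$ with the following
property. For every state $\tau$ of $KM$ there is a channel $\cL$ from $B^N$ to
$KB^N$ such that
\[
\|\cN_N\tau-\cL\,\cN_N\tau_M\|_1\le\lambda_N .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cmi}(i), we may apply \eqref{eq:pigeon} to $u_n=I(K:B^n)$,
with $m=d^2$. For the resulting $n$,
\[
I(K:B_{n+1}^{n+m}|B^n)=u_{n+m}-u_n=O(\log^2N/N^2).
\]
Theorem~\ref{thm:FR} gives a channel $\cL$ from $B^n$ to $KB^n$ such that the
operator $Z=\cN_n\tau-\cL\,\cN_n\tau_M$ satisfies $\|\cE_mZ\|_1=O(\log N/N)$.

Let $\kappa=\sum_j\|a_j\|_\infty$, with $a_j$ as in Lemma~\ref{lem:U}. The
formula for $P$ gives $\|Z-PZ\|_1\le\kappa\|\cE_mZ\|_1$, and hence
$\|PZ\|_1\le2(1+\kappa)$. The operator $PZ$ is Hermitian and lies in
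$\cB(KB^n)\otimes\cU$. Since $\cL$ commutes with the later interactions,
\[
\|\cN_N\tau-\cL\,\cN_N\tau_M\|_1=\|\cN_{N-n}Z\|_1
\le\kappa\|\cE_mZ\|_1+2(1+\kappa)\gamma_{N-n}.
\]
The last term is exponentially small in $N$ by Lemma~\ref{lem:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We begin with (ii), so that $\gamma_n=1$. Let $Z\in\cB(K)\otimes\cU$ be
Hermitian with $\|Z\|_1=1$. For any observer $\cR$ we have
$\cN_nZ=(\cN_n-\cR\cE_n)Z$. Therefore $\varepsilon_n\ge\gamma_n=1$.

Since $Z$ is traceless, $Z=(\tau_0-\tau_1)/2$ for two states $\tau_0,\tau_1$.
Add a classical bit $X$ and take the input
$\frac12\sum_x\kb xx\otimes\tau_x$. As $\cE_nZ=0$, we have $I(X:KB^n)=0$. On
the other hand, $X$ can be guessed from $KB^nM$ with error probability
$p=(1-\|\cN_nZ\|_1)/2$. The chain rule and Fano's inequality give
\[
I_n\ge I(X:M|KB^n)=I(X:KB^nM)\ge\log2-h(p).
\]
Since $\gamma_n=1$, $p$ can be made arbitrarily small. This proves (ii).

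\medskip
Now assume \Det. Lemma~\ref{lem:left} and \eqref{eq:converse}, with $A=K$ and
$C=M$, give $I_n=O(\log^2n/n)$. Using \eqref{eq:compare} would lose a square
root in the bound for $\varepsilon_n$. We instead repeat the argument of
Lemma~\ref{lem:left} with the two ends of the chain exchanged.

\emph{The reachable subspace.} Let $\rho_*$ be the Ces\`aro limit of
$\Phi^k(\id/d)$, which is an invariant state. Define
\[
\cV_k=\{\tr_{B^k}(a\,\cN_k\rho_*):a\in\cB(B^k)\}.
\]
Invariance of $\rho_*$ gives $\cV_k\subset\cV_{k+1}$. The union $\cV$ of these
spaces thus equals $\cV_{m'}$ for some $m'$. Moreover
$\cN(\cV)\subset\cB(B)\otimes\cV$ and $\cN_k\rho_*\in\cB(B^k)\otimes\cV$. Let
$Q$ be a linear projection of $\cB(\cH)$ with kernel $\cV$, and set
$q_k=\|Q\cN_k\|_\diamond$. Then $Q\cN_k=Q\cN_kQ$, so $q_{k+l}\le q_kq_l$.

We claim that $q_k$ decays exponentially. It suffices to find one $k$ with
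$q_k<1$. Let $\psi$ be a purification of $\rho_*$. Since $Q\cN_k\rho_*=0$,
Lemma~\ref{lem:left} gives $\|Q\cN_k\psi\|_1\le\|Q\|_\diamond\lambda_k$. Let
$\pi$ be the support projection of $\rho_*$. Every operator $\pi X\pi$ has the
form $\tr_K(a\psi)$. Hence
\[
\|Q\cN_k(\pi\cdot\pi)\|_\diamond\longrightarrow0 .
\]
The numbers $\tr[(\id-\pi)\Phi^j(\id)]$ have Ces\`aro limit zero. Given
$\eta>0$, choose $j$ for which this number is at most $\eta^2$. By the gentle
measurement lemma, $\|\cN_j\tau-\pi(\cN_j\tau)\pi\|_1\le2\eta$ for every state
$\tau$. The diamond norm of a Hermiticity-preserving map is attained on a
state, so
\[
q_{j+k}\le\|Q\cN_k(\pi\cdot\pi)\|_\diamond+2\eta\|Q\|_\diamond .
\]
This is less than $1$ for $\eta$ small and $k$ large, which proves the claim.

\emph{The observer.} Let $v_n=I(B^n:M)$ in the state $\cN_n\rho_*$. By
invariance,
\[
v_{k+n}-v_n=I(B^k:M\,|\,B_{k+1}^{k+n})_{\cN_{k+n}\rho_*}\in[0,I_n].
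\]
By \eqref{eq:pigeon}, there is $n\in[N/4,N/2]$ with
$v_{m'+n}-v_n=O(\log^2N/N^2)$. Theorem~\ref{thm:FR} gives an observer $\cR$ on
$n$ probes such that $\mathcal T=\cN_n-\cR\cE_n$ satisfies
\[
\|\mathcal T\cN_{m'}\rho_*\|_1=O(\log N/N).
\]
A basis of $\cV$ is obtained from $\cN_{m'}\rho_*$ by partial traces against
finitely many fixed operators. Hence
$\|\mathcal T(\id-Q)\|_\diamond=O(\log N/N)$. Letting $\cR$ act on the last $n$
of the $N$ probes, we conclude that
\[
\varepsilon_N\le\|\mathcal T\cN_{N-n}\|_\diamond
\le\|\mathcal T(\id-Q)\|_\diamond+2q_{N-n}=O(\log N/N).\qedhere
\]
\end{proof}

The theorem has two consequences that are not apparent from the definition of
\Det.

\begin{corollary}\label{cor:dual}
The set of isometries satisfying \Det\ is open. Both $I_n$ and \Det\ are
unchanged when the stored and lost parts $B$ and $E$ are exchanged.
\end{corollary}

\begin{proof}
\Det\ holds if and only if $I_n<\log2$ for some $n$, and $I_n$ is continuous
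in $V$. For a pure input, the state of $KB^nME^n$ is pure, so
\begin{equation}\label{eq:dual}
I(K:M|B^n)=S(M|B^n)+S(M|E^n).
\end{equation}
This expression is symmetric in $B$ and $E$.
\end{proof}

In particular, a model is stable as soon as its \emph{lost} output determines
the initial state. Finally, we check that for measured probes our notion of
stability is that of \cite{ABBP25}.

\begin{corollary}
For measured probes, \Det\ is equivalent to \eqref{eq:classical}. Under \Irr,
it is therefore equivalent to \Cont.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:cont}. For the other, choose
$p\in(0,1)$ with $p\rho_0\le\hat\rho_0$, and take the input
$\kb00\otimes p\rho_0+\kb11\otimes(\hat\rho_0-p\rho_0)$. Its conditional mutual
information is an average of relative entropies. Keeping only the terms with
$K=0$,
\[
I_n\ge p\,\mathbb E^{\rho_0}D(\rho_n\|\hat\rho_n)
\ge p\,\mathbb E^{\rho_0}\big[1-F(\rho_n,\hat\rho_n)\big].
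\]
The fidelity is a bounded submartingale \cite{Rou11}, so it converges almost
surely. Under \Det, its limit is $1$.
\end{proof}

\section{Uniqueness of the invariant state}\label{sec:inv}

For measured probes, the knowledge of the observer is summarized by the law of
$\rho_n$. For stored probes, it is the joint state of the system and the
observer's memory, up to processing of that memory. We call a state $\tau$ of
$KM$, for any $K$, an \emph{informed state}. Two informed states are compared
by a Le Cam distance,
\[
\Delta(\tau,\tau')=\max\Big\{\inf_\Lambda\|\Lambda\tau-\tau'\|_1,\
\inf_{\Lambda'}\|\Lambda'\tau'-\tau\|_1\Big\},
\]
where $\Lambda$ and $\Lambda'$ range over the channels from $K$ to $K'$ and
from $K'$ to $K$. Let $\mathfrak X$ be the complete metric space obtained from
this pseudometric.

One interaction maps $\tau$ to $\Pi\tau=\cN\tau$, with memory $KB$. The maps
$\Pi$ and $\tau\mapsto\tau_M$ are $1$-Lipschitz. The function
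$\tau\mapsto S(M|K)_\tau$ is uniformly continuous, by data processing and
Theorem~\ref{thm:AFW}. All three extend to $\mathfrak X$.

This extends the usual picture. A measure $\nu=\sum_j\nu_j\delta_{\rho_j}$ on
states corresponds to $\sum_j\nu_j\kb jj\otimes\rho_j$, and for measured probes
$\Pi$ acts as the Markov kernel of the trajectory. For Hermitian
$A_1,\dots,A_p$, the integral $\int\max_i\tr(\rho A_i)\,d\nu(\rho)$ is the
optimal payoff of a measurement on $K$, so it is Lipschitz for $\Delta$.
Differences of such maxima are dense in the continuous functions. Convergence
for $\Delta$ therefore implies weak convergence of measures.

Under \Irr, let $\ell$ be the period of $\Phi$. By \cite{EHK78},
$\frac1\ell\sum_{j<\ell}\Phi^{n+j}(\rho)$ converges to $\rho_\inv$ exponentially
fast, uniformly in $\rho$. For an informed state $\tau$, write
$\bar\tau=\frac1\ell\bigoplus_{j<\ell}\Pi^j\tau$, where the index $j$ is part of
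the memory.

\begin{theorem}[Uniqueness and convergence]\label{thm:inv}
Assume \Irr. Then $\Pi$ has a unique fixed point $\tau_\inv$ in $\mathfrak X$ if
and only if \Det\ holds. In that case, uniformly in $\tau$,
\[
\Delta(\Pi^n\bar\tau,\tau_\inv)=O(\log n/n).
\]
\end{theorem}

The converse part follows the classical comparison of a least informed and a
most informed filter \cite{Kun71,CvH10}. Since compactness is not available, we
use the following lemma.

\begin{lemma}\label{lem:cauchy}
If $\tau'=\Lambda\tau$ for a channel $\Lambda$ from $K$ to $K'$, then
\[
\Delta(\tau,\tau')\le2\sqrt{S(M|K')_{\tau'}-S(M|K)_\tau}.
\]
\end{lemma}

\begin{proof}
Dilate $\Lambda$ to an isometry from $K$ to $K'K''$. The difference of entropies
is $I(K'':M|K')$. Recover $K''$ from $K'$ by Theorem~\ref{thm:FR}, then apply a
channel that inverts the isometry on its range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
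Let $\tau_n^-=\Pi^n\rho_\inv$, starting from an empty memory.

Assume \Det. Discarding $K$ maps $\Pi^n\tau$ to $\Pi^n\tau_M$, and
Lemma~\ref{lem:left} reverses this up to $\lambda_n$. Hence
\begin{equation}\label{eq:attract}
\Delta(\Pi^n\tau,\tau_n^-)\le\lambda_n+\|\tau_M-\rho_\inv\|_1 .
\end{equation}
By continuity this holds for all $\tau\in\mathfrak X$. Taking $\tau=\tau_k^-$
shows that $(\tau_n^-)$ is Cauchy. Its limit $\tau_\inv$ is a fixed point, and
$\Delta(\tau_n^-,\tau_\inv)\le\lambda_n$. Any fixed point has marginal
$\rho_\inv$, so \eqref{eq:attract} gives uniqueness. For the rate, apply
\eqref{eq:attract} over $\lceil n/2\rceil$ steps to
$\Pi^{\lfloor n/2\rfloor}\bar\tau$, whose marginal is exponentially close to
$\rho_\inv$.

Conversely, assume that the fixed point is unique. Let $\psi$ be a purification
of $\rho_\inv$ and $\tau_n^+=\Pi^n\psi$. Discarding the first $k$ probes maps
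$\tau^-_{n+k}$ to $\tau^-_n$. Also, $\Pi^k\psi$ has marginal $\rho_\inv$, so it
is obtained from $\psi$ by a channel on the purifying system. The same channel
maps $\tau_n^+$ to $\tau^+_{n+k}$.

Along each of the two sequences, the conditional entropy of $M$ is therefore
monotone, and it is bounded. By Lemma~\ref{lem:cauchy}, both sequences are
Cauchy. Their limits are fixed points, so they coincide. It follows that
\[
I(K:M|B^n)_{\cN_n\psi}=S(M|B^n)_{\tau_n^-}-S(M|KB^n)_{\tau_n^+}
\longrightarrow0 .
\]
Theorem~\ref{thm:FR} gives observers $\cR_n$ with
$\|(\cN_n-\cR_n\cE_n)\psi\|_1\to0$. Since $\rho_\inv>0$, every $X\in\cB(\cH)$
has the form $\tr_K(a\psi)$. For $X\in\cU$ we obtain
$\|\cN_nX\|_1=\|(\cN_n-\cR_n\cE_n)X\|_1\to0$, which is \Det.
\end{proof}

\section{Exponential and polynomial rates}\label{sec:rates}

We now examine how far the general rate can be improved. By data processing,
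$I_n$ also bounds $I(A:C|B)$, for $|B|=n$, in the stationary state of the
probes.

\subsection{Generic exponential stability}

Fix $d$, $b=\dim B$ and $e=\dim E$. A property is \emph{generic} if it holds for
all isometries $V$ outside a closed set of Haar measure zero. The isometries
form a connected real-analytic manifold. A lower bound on the rank of a matrix
whose entries are polynomial in $V$ and $\overline V$ is therefore generic as
soon as it holds for one isometry.

\begin{theorem}[Generic rate]\label{thm:generic}
If $b\ne e$, then generically $I_n$ and $\varepsilon_n$ decay exponentially. If
$b=e\ge2$, then generically \Det\ holds.
\end{theorem}

For $e\ge d^2b$, a generic $\cN$ is strictly positive, and exponential decay is
due to \cite{CKB20}. The contraction step at the end of our proof is also
theirs. The additional work is to produce a suitable component of $\cN_p$ when
the environment is small.

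\begin{proof}
Let $U_0=\operatorname{diag}(z_1,\dots,z_d)$ be a unitary whose ratios
$z_x/z_y$, $x\ne y$, are pairwise distinct and different from $1$. Let $U_1$ be
the Fourier matrix. For $k=d^2$ and $0\le i<k$,
\[
U_0^iU_1U_0^{k-1-i}=\sum_{x,y}(U_1)_{xy}\,z_y^{k-1}\,(z_x/z_y)^i\,\kb xy .
\]
By a Vandermonde argument, the span of these products contains every $\kb xy$
with $x\ne y$. Hence the products of $2d^2$ factors from $\{U_0,U_1\}$ span
$\cB(\cH)$.

If $b\ge2$, consider the channel $\cN$ with the single Kraus operator
$(\ket1\otimes U_0+\ket2\otimes U_1)/\sqrt2$. For this channel, $\cE_{2d^2}$ is
injective. So $\cU=\{0\}$ generically, which proves the second claim.

Now let $b\neq e$. By Corollary~\ref{cor:dual} and \eqref{eq:compare}, it
suffices to treat $I_n$ when $e>b$. Let $\mathcal K_p$ be the span of the Kraus
operators of $\cN_p$. It is a subspace of the $d^2b^p$-dimensional space of
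linear maps from $\cH$ to $B^p\otimes\cH$.

Consider the channel whose Kraus operators are $(b+1)^{-1/2}$ times
\[
\ket1\otimes U_0,\qquad\ket1\otimes U_1,\qquad
\ket j\otimes\id\quad(2\le j\le b).
\]
It is realized with $\dim E=e$, since $e\ge b+1$. If a word
$w\in\{1,\dots,b\}^p$ contains $2d^2$ consecutive ones, then
$\ket w\otimes\cB(\cH)\subset\mathcal K_p$. The proportion of such words tends
to $1$. Thus, for some $p$,
\begin{equation}\label{eq:codim}
\operatorname{codim}\mathcal K_p<b^p
\end{equation}
for this channel, and therefore generically.

Assume \eqref{eq:codim}. The conditions $\kb\phi x\in\mathcal K_p$, for
$x=1,\dots,d$, amount to fewer than $db^p$ linear equations on
$\phi\in B^p\otimes\cH$. They have a solution of norm one. The operators
$\kb\phi x$ are Kraus operators of the channel
$\mathcal F(\rho)=\tr(\rho)\kb\phi\phi$. The Choi operator of $\mathcal F$ is
thus supported inside that of $\cN_p$. Consequently
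\[
\cN_p=(1-\nu)\cN'+\nu\mathcal F
\]
for some channel $\cN'$ and some $\nu\in(0,1)$. Mutual information is convex
when one marginal is fixed. With data processing, this gives, for every input,
\[
I(K:B^{n+p}M)\le(1-\nu)\,I(K:B^nM)+\nu\,I(K:B^n).
\]
Subtracting $I(K:B^{n+p})\ge I(K:B^n)$ yields $I_{n+p}\le(1-\nu)I_n$.
\end{proof}

\subsection{A qubit model with polynomial decay}

Let $d=b=e=2$ and define, in the order $B,M,E$,
\begin{equation}\label{eq:V}
\begin{aligned}
V\ket0&=\tfrac12\ket{100}+\tfrac1{\sqrt2}\ket{010}-\tfrac12\ket{001},\\
V\ket1&=\tfrac12\ket{110}-\tfrac1{\sqrt2}\ket{101}-\tfrac12\ket{011}.
\end{aligned}
\end{equation}
In fermionic terms, the system mode meets one half of a fresh entangled pair on
a balanced beam splitter. One output is stored and the other is lost. The
second half of the pair becomes the new system.

\begin{theorem}[Polynomial decay]\label{thm:example}
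The model \eqref{eq:V} satisfies \Irr\ and \Det. With $N=n+1$ and $n\ge1$, we
have $\iota_n\le I_n\le2\iota_n$, where
\[
\iota_n=\sum_{p\ \mathrm{odd}}\frac4{p(4p^2N^2-1)}\sim\frac{7\zeta(3)}{8n^2}.
\]
The stationary state of the stored probes has block entropies
\begin{equation}\label{eq:Sn}
S_n=N(2\log2-1)-\sum_{p\ge1}\frac1{p(4p^2N^2-1)},
\end{equation}
and $\sup_{A,C}I(A:C|B)\sim\zeta(3)/(4n^2)$ for $|B|=n$.
\end{theorem}

\begin{proof}
Write $V=\sum_{i,j}\ket i_B\otimes A_{ij}\otimes\ket j_E$. Then
\[
A_{00}=\tfrac1{\sqrt2}\kb10,\qquad A_{10}=-A_{01}=\tfrac12\id,\qquad
A_{11}=-\tfrac1{\sqrt2}\kb01 .
\]
The channel $\Phi$ equalizes the diagonal entries and halves the others. So
\Irr\ holds with $\rho_\inv=\id/2$. The matrix $\cE_1(X)$ has diagonal entries
$\frac12X_{ii}+\frac14\tr X$ and off-diagonal entries $X_{ij}/\sqrt2$. Thus
$\cU=\{0\}$ and \Det\ holds.

Take the maximally entangled input $(\ket{10}+\ket{01})/\sqrt2$ on $KM$. We will
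show that $I(K:M|B^n)=\iota_n$ for this input. The expression \eqref{eq:dual}
is a non-negative concave function of the input marginal $\rho$, and
$\id/2=\frac12\rho+\frac12(\id-\rho)$. The bounds
$\iota_n\le I_n\le2\iota_n$ then follow.

\emph{Fermionic form.} Order the qubits as
$K,B_1,\dots,B_n,M,E_n,\dots,E_1$, and identify them with fermionic modes by the
Jordan--Wigner transformation. Let $c^*(\phi)$ create a particle in the orbital
$\phi$, and let $\mathbf e_X$ be the orbital of site $X$. Formula \eqref{eq:V}
reads $V\ket0=c^*(\beta)\ket{000}$ and
$V\ket1=c^*(\alpha)c^*(\beta)\ket{000}$, where
\[
\alpha=\tfrac1{\sqrt2}(\mathbf e_B+\mathbf e_E),\qquad
\beta=\tfrac12\mathbf e_B+\tfrac1{\sqrt2}\mathbf e_M-\tfrac12\mathbf e_E .
\]
Hence $V$ maps a Slater determinant to a Slater determinant. In each orbital it
replaces $\mathbf e_M$ by $\alpha$ and changes the sign of the components on the
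earlier lost modes, and it appends the orbital $\beta$. The signs arise from
moving $c^*(\beta)$ past those modes.

After $n$ steps there are $N=n+1$ orthonormal orbitals. Their components on
$KB^nM$ are
\[
\phi_0=\tfrac1{\sqrt2}\mathbf e_K+\tfrac12\mathbf e_{B_1},\qquad
\phi_j=\tfrac12(\mathbf e_{B_j}+\mathbf e_{B_{j+1}})\ \ (0<j<n),\qquad
\phi_n=\tfrac12\mathbf e_{B_n}+\tfrac1{\sqrt2}\mathbf e_M .
\]
Each of $B^n$, $KB^n$, $B^nM$ and $KB^nM$ is an interval in our ordering. Its
reduced state is therefore quasi-free, with entropy $\tr h(G)$, where $G$ is the
one-particle density matrix restricted to that interval \cite{AF01,Pes03}.
Since $h(0)=0$, we may replace $G$ by the Gram matrix of the restricted
orbitals, which is
\[
\tfrac12\,\id+\tfrac14\big(T+s\kb00+s'\kb nn\big).
\]
Here $T$ is the adjacency matrix of the path $\{0,\dots,n\}$. The sign $s$ is
$+1$ if $K$ is included and $-1$ otherwise, and $s'$ is defined likewise for
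$M$.

The eigenvectors are $j\mapsto\cos(t(j+\frac12))$ if $s=1$ and
$j\mapsto\sin(t(j+\frac12))$ if $s=-1$, with eigenvalue $\cos^2(t/2)$. The
condition at the right end is $\sin Nt=0$ if $s=s'$, and $\cos Nt=0$ otherwise.
Let $f(t)=h(\cos^2(t/2))$. Since $f(0)=f(\pi)=0$,
\[
S(B^n)=S(KB^nM)=\sum_{j=0}^{N-1}f\Big(\frac{\pi j}N\Big),\qquad
S(KB^n)=S(B^nM)=\sum_{j=0}^{N-1}f\Big(\frac{\pi(j+\frac12)}N\Big).
\]

\emph{Evaluation of the sums.} Use the series
$\log\sin^2(t/2)=-2\log2-2\sum_{l\ge1}\cos(lt)/l$ at $t$ and at $t+\pi$. It gives
\[
f(t)=2\log2-1-\sum_{l\ge1}\frac{\cos(2lt)}{l(4l^2-1)} .
\]
In both sums over $j$, the non-constant terms survive only for $l=pN$. They
carry a factor $N$ in the first sum and $(-1)^pN$ in the second. The first sum
is therefore \eqref{eq:Sn}, and
\[
I(K:M|B^n)=2\big[S(KB^n)-S(B^n)\big]=\iota_n .
\]
The input marginal is $\rho_\inv$, so \eqref{eq:Sn} is the stationary block
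entropy. Finally, $I(A:C|B)$ increases with $|A|$ and $|C|$. By \eqref{eq:Sn},
its limit is $\sum_{p\ge1}1/[p(4p^2N^2-1)]$.
\end{proof}

By \eqref{eq:compare}, every observer for this model has error at least of order
$1/(n^2\log n)$. So no exponential rate is possible in
Theorem~\ref{thm:stab}.

The \emph{correctable algebra} of a channel with Kraus operators $L_j$ is the
commutant of $\{L_i^*L_j\}$. It is conjectured in \cite{CKB20} that, if a channel
from $C$ to $C'$ has trivial correctable algebra, then
$I(A:C'|B)\le\eta\,I(A:C|B)$ for all $A$, $B$ and all states, with a constant
$\eta<1$.

\begin{corollary}
This conjecture is false. There is a finitely correlated state of qubits,
generated by a channel with trivial correctable algebra, whose conditional
mutual information does not decay exponentially.
\end{corollary}

\begin{proof}
For \eqref{eq:V}, the Kraus operators $L_j=\sum_i\ket i\otimes A_{ij}$ of $\cN$
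satisfy $L_0^*L_1=-\kb01/\sqrt2$. The correctable algebra is thus trivial. The
conjectured inequality would give
\[
I(K:M|B^{n+1})\le I(K:B_{n+1}M|B^n)\le\eta\,I(K:M|B^n),
\]
that is, $\iota_{n+1}\le\eta\,\iota_n$ for all $n$. This contradicts
Theorem~\ref{thm:example}.
\end{proof}

Two questions remain open. The first is whether the bound $O(\log^2n/n)$ in
Theorems~\ref{thm:cmi} and~\ref{thm:stab} can be improved to $O(n^{-2})$. The
second is whether exponential decay is also generic when $\dim B=\dim E$.

\begin{thebibliography}{BAGG26}
\small
\bibitem[ABBP25]{ABBP25} N.~H. Amini, T.~Benoist, M.~Bompais and C.~Pellegrini.
Asymptotic stability and ergodic properties of quantum trajectories under
imperfect measurement. arXiv preprint, December 2025.
\bibitem[AF01]{AF01} R.~Alicki and M.~Fannes. \emph{Quantum Dynamical Systems}.
Oxford University Press, 2001.
\bibitem[AF04]{AF04} R.~Alicki and M.~Fannes. Continuity of quantum conditional
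information. \emph{J. Phys. A} 37:L55--L57, 2004.
\bibitem[BAGG26]{BAGG26} M.~Bompais, N.~H. Amini, J.~P. Garrahan and
M.~Gu\c{t}\u{a}. The rate of purification of quantum trajectories.
arXiv:2601.14023, 2026.
\bibitem[BFPP19]{BFPP19} T.~Benoist, M.~Fraas, Y.~Pautrat and C.~Pellegrini.
Invariant measure for quantum trajectories. \emph{Probab. Theory Related
Fields} 174:307--334, 2019.
\bibitem[CKB20]{CKB20} C.-F. Chen, K.~Kato and F.~G. S.~L. Brand\~ao. Matrix
product density operators: when do they have a local parent Hamiltonian?
arXiv:2010.14682, 2020.
\bibitem[COC99]{COC99} J.~M.~C. Clark, D.~L. Ocone and C.~Coumarbatch. Relative
entropy and error bounds for filtering of Markov processes. \emph{Math. Control
Signals Systems} 12:346--360, 1999.
\bibitem[CvH10]{CvH10} P.~Chigansky and R.~van Handel. A complete solution to
Blackwell's unique ergodicity problem for hidden Markov chains. \emph{Ann. Appl.
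Probab.} 20:2318--2345, 2010.
\bibitem[EHK78]{EHK78} D.~E. Evans and R.~H{\o}egh-Krohn. Spectral properties of
positive maps on $C^*$-algebras. \emph{J. London Math. Soc.} 17:345--355, 1978.
\bibitem[FNW92]{FNW92} M.~Fannes, B.~Nachtergaele and R.~F. Werner. Finitely
correlated states on quantum spin chains. \emph{Comm. Math. Phys.}
144:443--490, 1992.
\bibitem[FR15]{FR15} O.~Fawzi and R.~Renner. Quantum conditional mutual
information and approximate Markov chains. \emph{Comm. Math. Phys.}
340:575--611, 2015.
\bibitem[GG23]{GG23} A.~Godley and M.~Gu\c{t}\u{a}. Adaptive measurement filter:
efficient strategy for optimal estimation of quantum Markov chains.
\emph{Quantum} 7:973, 2023.
\bibitem[KB19]{KB19} K.~Kato and F.~G. S.~L. Brand\~ao. Quantum approximate Markov
chains are thermal. \emph{Comm. Math. Phys.} 370:117--149, 2019.
\bibitem[Kun71]{Kun71} H.~Kunita. Asymptotic behavior of the nonlinear filtering
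errors of Markov processes. \emph{J. Multivariate Anal.} 1:365--393, 1971.
\bibitem[MJ12]{MJ12} Z.~Miao and M.~R. James. Quantum observer for linear quantum
stochastic systems. In \emph{51st IEEE Conference on Decision and Control}, 2012.
\bibitem[MK06]{MK06} H.~Maassen and B.~K\"ummerer. Purification of quantum
trajectories. \emph{IMS Lecture Notes Monogr. Ser.} 48:252--261, 2006.
\bibitem[Pes03]{Pes03} I.~Peschel. Calculation of reduced density matrices from
correlation functions. \emph{J. Phys. A} 36:L205--L208, 2003.
\bibitem[Rou11]{Rou11} P.~Rouchon. Fidelity is a sub-martingale for discrete-time
quantum filters. \emph{IEEE Trans. Automat. Control} 56:2743--2747, 2011.
\bibitem[SH25]{SH25} S.~Sang and T.~H. Hsieh. Stability of mixed-state quantum
phases via finite Markov length. \emph{Phys. Rev. Lett.} 134:070403, 2025.
\bibitem[SK22]{SK22} P.~Svetlichnyy and T.~A.~B. Kennedy. Decay of quantum
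conditional mutual information for purely generated finitely correlated states.
\emph{J. Math. Phys.} 63:072201, 2022.
\bibitem[vH09a]{vH09a} R.~van Handel. Observability and nonlinear filtering.
\emph{Probab. Theory Related Fields} 145:35--74, 2009.
\bibitem[vH09b]{vH09b} R.~van Handel. The stability of quantum Markov filters.
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 12:153--172, 2009.
\bibitem[Wat18]{Wat18} J.~Watrous. \emph{The Theory of Quantum Information}.
Cambridge University Press, 2018.
\bibitem[Win16]{Win16} A.~Winter. Tight uniform continuity bounds for quantum
entropies: conditional entropy, relative entropy distance and energy
constraints. \emph{Comm. Math. Phys.} 347:291--313, 2016.
\end{thebibliography}

\end{document}
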